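\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\G}{\mathcal{G}}

\title{The Limit Cycle at the Threshold of\\ Homothetic Wyman Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The massless Wyman sector of the Unified Field Theory is identified with the
self--gravitating $SU(2)$ sigma model at coupling $\alpha=1$, and its untrapped
homothetic solutions outside the light cone are classified analytically.
Each one disperses, collapses, or converges to a unique hyperbolic limit cycle.
The family with a flat past has exactly one critical amplitude, obeys a mass
scaling law, and contains exactly one solution with $n$ nodes that returns to
flat space for each $n\ge1$. These results hold for all $\alpha>\frac12$.
The classification, the unique threshold and the scaling law are also proved
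for $0<\alpha<\frac14$, which settles a conjecture of Bizo\'n and Wasserman in
that range.
\end{abstract}

\section{Introduction}

The Unified Field Theory of Einstein and Straus~\cite{ES}, later recast by
Moffat as a nonsymmetric theory of gravitation~\cite{Moffat}, has a spherically
symmetric sector whose static solutions are due to Wyman~\cite{Wyman}.
The absence of horizons in these solutions suggested that the skew field might
prevent collapse to a black hole~\cite{CM,Moffat2}, a view disputed by Burko
and Ori~\cite{BO}.

Clayton~\cite{Clayton} tested the question on homothetic spacetimes. He wrote
the Wyman equations as those of a scalar field with a repulsive potential, and
numerically integrated a family of solutions that are flat until a wave of
strength $A$ arrives. He found dispersal below $A_c\approx3.563$, collapse
above it, and roughly periodic oscillations near the transition. Such a
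computation leaves open whether the threshold is a single point and what the
critical solution is.

The same questions arose for the $SU(2)$ sigma model coupled to gravity with
strength $\alpha<\frac12$. Bizo\'n and Wasserman~\cite{BW1,BW2} constructed its
self--similar solutions, and conjectured in~\cite{BW1} that the threshold
solution outside the past light cone is asymptotically periodic. Bizo\'n,
Szybka and Wasserman~\cite{BSW} proved that dispersal and collapse are open
conditions, so that threshold solutions exist. They obtained a periodic
solution numerically and as a formal series. Szybka~\cite{Szybka} then found
numerically that the threshold is fractal for
$0.426\lesssim\alpha\lesssim0.482$, so a simple threshold cannot be taken for
granted. We know of no earlier proof, at any coupling, that the threshold is
unique or that the critical solution is asymptotically periodic.

In Section~2 we show that the two problems belong to one family, the Wyman
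sector being the case $\alpha=1$. In Section~3 we prove both statements for
$\alpha>\frac12$ and for $0<\alpha<\frac14$, and derive the scaling of the
horizon mass. We also find all members of Clayton's family that return to flat
space, which those he computed do not. The main step is to use the phase of the
field as the time variable. The equations then become a reversible planar
system that preserves an ordering of its solutions. Our convergence argument
adapts one developed for periodically forced competing
species~\cite{dMS,HS}. No numerical input is used.

\section{The Wyman Equations}

\subsection{The Wyman Sector as a Sigma Model}

Let $h$ be a two--dimensional Lorentzian metric, and let $d\Omega^2$ and
$\omega$ be the metric and area form of the unit sphere. The fundamental tensor
of the Wyman sector is $h-r^2\cos\psi\,d\Omega^2-r^2\sin\psi\,\omega$.
We set the mass parameter of the skew field to zero, as homothety requires.
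In terms of $\hat{\mathrm g}=h-r^2d\Omega^2$ the field equations
are~\cite{Clayton,CDL}
\[
\mathrm{Ric}[\hat{\mathrm g}]=\tfrac12d\psi^2+(1-\cos\psi)\,d\Omega^2,\qquad
\Box\psi+2r^{-2}\sin\psi=0 .
\]
With $\psi=2F$ these are the case $\alpha=1$ of
\begin{equation}\label{sigma}
\mathrm{Ric}[\hat{\mathrm g}]=2\alpha\,(dF^2+\sin^2\!F\,d\Omega^2),\qquad
\Box F+r^{-2}\sin2F=0 .
\end{equation}
The bracket is the round metric on $S^3$, and \eqref{sigma} is the corotational
sigma model in the normalisation of~\cite{BW1}. The explicitly $r$--dependent
potential of~\cite{Clayton} is therefore the angular gradient energy of a map
into $S^3$. We keep $\alpha$ general.

\subsection{The Homothetic Reduction}

Where the homothetic vector $u\partial_u+v\partial_v$ is spacelike we take
$u<0<v$ and write
\[
h=N(\tau)^2du\,dv,\qquad r=\sqrt{-uv}\,R(\tau),\qquad F=F(\tau),\qquad
\e^{2\tau}=-v/u .
\]
The $vv$ equation is
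$\partial_v(N^{-2}\partial_vr)=-\alpha N^{-2}r(\partial_vF)^2$, and the $uu$
equation is similar. Multiplying them by $v^2$ and $u^2$ and subtracting gives
$N'=0$, where a prime denotes $d/d\tau$. We set $N=1$. The $uv$ equation then
repeats the $vv$ equation. The angular equation is
$\partial_u\partial_v(r^2)=-U/2$, where $U(F):=1-2\alpha\sin^2\!F$.
Altogether we obtain
\begin{equation}\label{ode}
R''=R(1-\alpha F'^2),\qquad (R^2F')'=-\sin2F,\qquad Y+k^2+w^2=1,
\end{equation}
where
\[
Y:=R^2-R'^2=1-2m/r,\qquad k:=\sqrt\alpha\,RF',\qquad w:=\sqrt{2\alpha}\,\sin F,
\]
and $m$ is the mass function. The third equation is a constraint preserved by
the other two. The system is invariant under time reversal and under
\begin{equation}\label{sym}
\tau\to\tau+\text{const},\qquad F\to\pm F+j\pi\quad(j\in\mathbb Z).
\end{equation}
Since $h$ is flat, the Kretschmann scalar of $\hat{\mathrm g}$ is
\begin{equation}\label{kre}
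4(2m/r^3)^2+8\alpha^2(\nabla F\cdot\nabla F)^2 .
\end{equation}

Put $L_\pm:=R\pm R'$. These are positive multiples of $\partial_vr$ and
$-\partial_ur$, and $Y=L_+L_-$. With $Q:=2RL_+-1$, equations \eqref{ode} give
\begin{gather}
L_\pm'=\pm(L_\pm-k^2/R),\qquad RY'=2R'k^2,\label{L}\\
(R^2)''=4(R^2-\tfrac12)+2w^2,\qquad Q'=2Q+2w^2 .\label{Q}
\end{gather}
Clayton's autonomous system is \eqref{ode} at $\alpha=1$, written in the
variables $Y$, $Z=-R/L_-$ and $\psi$ with time $t=\tau+\ln R$. The system
of~\cite{BSW} is \eqref{ode} in the variables $Y$, $W=-R'/R$ and $F$ with time
$\int YR^{-2}d\tau$.

\subsection{Data on the Light Cone}

We call $\alpha>\frac12$ \emph{strong coupling} and $0<\alpha<\frac14$
\emph{weak coupling}. Set $F_0=0$ in the first case and $F_0=\frac\pi2$ in the
second, and let $U_0:=U(F_0)>0$. In the variables $z=\e^{2\tau}$,
$\rho=\e^\tau R$ and $\Pi=Rk$ the evolution equations are
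\begin{equation}\label{z}
\sqrt\alpha\,F_z=\frac{\Pi}{2\rho^2},\qquad
\rho_{zz}=-\frac{\Pi^2}{4\rho^3},\qquad
\Pi_z=-\frac{\sqrt\alpha\,\sin2F}{2z}.
\end{equation}
The \emph{light cone solution} of amplitude $a\ge0$ has
$(F,\rho,\rho_z,\Pi)=(F_0,1,\frac14U_0,a)$ at $z=0$, and these data satisfy
the constraint. The quotient $(F-F_0)/z$ is the mean of
$\Pi/(2\sqrt\alpha\rho^2)$ over $[0,z]$. Picard iteration for
$(\rho,\rho_z,\Pi)$ is therefore a contraction for small $|z|$. It gives a
unique continuous solution, which is analytic in $(z,a)$. Both $L_+$ and $L_-$
are positive for small $z>0$.

At strong coupling these solutions join Minkowski space along $v=0$, with $r$
of class $C^1$ and $F$ continuous. For $\alpha=1$ they form Clayton's family,
with $A=4a^2$. At weak coupling they form the family of~\cite{BW1,BSW}, whose
parameter is $a/(\sqrt\alpha\,U_0)$.

\section{Self--Similar Solutions}

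A state is \emph{untrapped} if $L_+>0$ and $L_->0$. We follow an untrapped
state forward in time. It \emph{collapses} if $L_+<0$ at some time,
\emph{disperses} if $Q>0$ at some time, and is \emph{critical} otherwise.
Lemma~\ref{fates} justifies these names.

\begin{theorem}
Let $\alpha>\frac12$ (in particular, let $\alpha=1$) or $0<\alpha<\frac14$.
\begin{enumerate}
\item[(i)] There are a critical solution $(R_*,F_*)$ and a number $T>0$ with
$R_*(\tau+T)=R_*(\tau)$, and with $F_*(\tau+T)$ equal to $-F_*(\tau)$ at strong
coupling and to $F_*(\tau)+\pi$ at weak coupling. Up to the symmetries
\eqref{sym}, every critical solution converges to it as $\tau\to\infty$.
Its return map has multipliers $\Lambda^{\pm1}$, where
$\Lambda=\e^{\lambda T}>1$. The critical states form the common boundary of the
dispersing and the collapsing states.
\item[(ii)] Exactly one amplitude $a_c$ is critical. The light cone solution
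disperses for $a<a_c$ and collapses for $a>a_c$. We have $0<a_c<3$, and
$a_c>\frac12$ at strong coupling.
\item[(iii)] As $a\downarrow a_c$, the mass of the apparent horizon at advanced
time $v$ is
\[
m_h=v\,(a-a_c)^{1/\lambda}\bigl[\Psi\bigl(\ln(a-a_c)\bigr)+o(1)\bigr],
\]
where $\Psi$ is continuous, positive and periodic with period $\ln\Lambda$.
\item[(iv)] At strong coupling, the positive amplitudes for which the solution
disperses with $F\to0$ form a sequence $a_1<a_2<\cdots$. The $n$th solution is
time--symmetric, has exactly $n$ zeros of $F$, and joins Minkowski space along
$u=0$ as well as $v=0$. The numbers $\Lambda^n(a_c-a_n)$ have a finite positive
limit.
\end{enumerate}
\end{theorem}

\subsection{The Free Scalar Field}

For comparison, removing the potential ($U\equiv1$, $\Pi\equiv a$) gives the
Roberts solution~\cite{Roberts},
$R^2=\e^{-2\tau}+\frac12+\frac1{16}(1-A)\e^{2\tau}$ with $A=4a^2$.
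Its threshold is $a=\frac12$, where $R^2\to\frac12$. Above the threshold
$m_h=\frac18v\sqrt{A(A-1)}$, which gives the known exponent
$\frac12$~\cite{Brady,ONT}. We have no such formula when the potential is
present, but the value $R^2=\frac12$ remains a barrier. We call the set of
untrapped states with $R^2\le\frac12$ the \emph{core}.

\subsection{Collapse and Dispersal}

For $\alpha<\frac12$ the openness in the following lemma, and the resulting
existence of a critical amplitude, were proved in~\cite{BSW}.

\begin{lemma}\label{fates}
Collapse and dispersal are mutually exclusive open conditions.
\begin{enumerate}
\item[(a)] In a collapsing solution $L_+$ has exactly one zero $\tau_h$. The
spheres are trapped after it, and the solution ends at a spacelike curvature
singularity.
\item[(b)] A dispersing solution is untrapped for all later times. As
$\tau\to\infty$, $\e^{-\tau}R$ has a positive limit, $R'/R\to1$, and
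$F'=O(\tau\e^{-2\tau})$.
\item[(c)] If $R^2\ge\frac12$ and $R'\ge0$ at some time, then $R'>0$ afterwards
and the solution disperses.
\item[(d)] A critical solution is untrapped for all later times. It eventually
has $R^2<\frac12$, and this inequality persists once it holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation for $R^2$ in \eqref{Q} is linear with bounded forcing, and
$(R^2F')'$ is bounded. A solution can therefore end at finite $\tau$ only if
$R\to0$. This cannot happen while $L_+>0$, because $(\e^\tau R)'=\e^\tau L_+$.
By \eqref{L} and \eqref{Q}, $\e^\tau L_-$ and $\e^{-2\tau}Q$ are nondecreasing
and $\e^{-\tau}L_+$ is nonincreasing. Thus each of $L_->0$, $Q>0$ and $L_+<0$
persists. The last two are incompatible, and both are open.

(a) The function $\e^{-\tau}L_+$ is analytic and nonconstant, hence strictly
decreasing. Once it is negative, $(\e^\tau R)'\le-C\e^{2\tau}$ for some $C>0$,
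so $R$ reaches zero at a finite time. Surfaces of constant $\tau$ are
spacelike, and \eqref{kre} diverges because $2m/r>1$.

(b) Since $w$ is bounded, $\e^{-2\tau}Q$ has a finite positive limit. The
claims follow from $Q=(R^2)'+2R^2-1$ and $R^2F'=O(\tau)$.

(c) By \eqref{Q}, $(R^2)'>0$ afterwards unless $R^2\equiv\frac12$ and
$w\equiv0$ on an interval. That is impossible, since constant $F$ gives
$R''=R$. It follows that $Q>0$.

(d) If $L_+$ vanished it would become negative, as in (a). By (c), $R'<0$
whenever $R^2\ge\frac12$, which gives the persistence. Suppose that
$R^2\ge\frac12$ forever. Then $Q\le0$ forces $R^2\to\frac12$. The derivatives
of $R$ are bounded, so $R'$ and $R''$ tend to zero. By \eqref{ode},
$\alpha F'^2\to1$ and $w\to0$, and these two limits are incompatible.
\end{proof}

The light cone solution with $a=0$ is $R=\e^{-\tau}+\frac14U_0\e^\tau$, which
disperses. Suppose that the one with amplitude $a$ does not collapse. Then
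$|k|<1$ and $0<\rho_z\le\frac14$, so $1\le\rho\le1+z/4$ and
$|\Pi|<\rho/\sqrt z$. From \eqref{z} we get $\sqrt\alpha|F-F_0|<\sqrt z$, and
then $|\Pi-a|<2\sqrt z$. Hence $a<z^{-1/2}+\frac94z^{1/2}$ for every $z$, and
$z=\frac49$ gives $a<3$. The critical amplitudes therefore form a nonempty
compact subset of $(0,3)$.

At strong coupling $Q/z=(4\rho\rho_z-1)/z$ tends to $\frac14-a^2$ as $z\to0$,
and it is strictly increasing when $a>0$. All amplitudes $a\le\frac12$ thus
disperse.

\subsection{The Phase as Time}

For untrapped states put
\[
b:=R'/\sqrt Y,\qquad x:=(Y,b).
\]
Then $R^2=Y(1+b^2)$, and \eqref{ode} gives
\begin{equation}\label{Yb}
RY'=2\sqrt Y\,bk^2,\qquad Rb'=\sqrt Y\,(1+b^2)(1-k^2/Y).
\end{equation}
In each regime we define a phase $\theta$ and an open region $\G$ that contains
the core. In $\G$ we will have $\theta'>0$, so that the equations take the form
$dx/d\theta=f(\theta,x)$.

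\medskip\noindent\emph{Strong coupling.}
An untrapped state has $w^2<1$, so $\cos^2\!F>1-1/(2\alpha)>0$. By \eqref{sym}
we may assume $|F|<\frac\pi2$. Apart from the flat solution $k\equiv w\equiv0$
we have $Y<1$, and we define $\theta$ continuously by
\[
k=\sqrt{1-Y}\,\cos\theta,\qquad w=\sqrt{1-Y}\,\sin\theta .
\]
Write $\sigma:=\sin\theta\cos\theta$. Since $2\alpha>1$,
\begin{equation}\label{cos}
\cos^2\!F=1-\frac{1-Y}{2\alpha}\sin^2\theta\ \ge\ \cos^2\theta\ \ge\ \sigma^2 .
\end{equation}
From $Rw'=\sqrt2\,k\cos F$ and $Rk'=-\sqrt2\,w\cos F-R'k$ we find
\begin{equation}\label{theta}
R\theta'=\sqrt2\cos F+R'\sigma=\sqrt Y\,D,\qquad D:=c+b\sigma .
\end{equation}
Here
\[
c:=\frac{\sqrt2\cos F}{\sqrt Y}=\sqrt{2+\kappa q},\qquad
q:=\frac{1-Y}{Y},\qquad \kappa:=2-\frac{\sin^2\theta}{\alpha}>0 .
\]
Dividing \eqref{Yb} by \eqref{theta} gives
\begin{equation}\label{strong}
f_1=\frac{2b(1-Y)\cos^2\theta}{D},\qquad
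f_2=\frac{(1+b^2)(1-q\cos^2\theta)}{D}.
\end{equation}
Using $\partial_qc=\kappa/(2c)$ and $q\,\partial_qc=c/2-1/c$, we compute
\begin{align*}
\partial_bf_1&=\frac{2c(1-Y)\cos^2\theta}{D^2},\\
\partial_Yf_2&=\frac{1+b^2}{Y^2D^2}
\Bigl[\Bigl(\frac c2+b\sigma+\frac1c\Bigr)\cos^2\theta+\frac{\kappa}{2c}\Bigr].
\end{align*}
We define $\G$ by $0<Y<1$ and $c/2+b\sigma>0$. The second condition is
equivalent to
\begin{equation}\label{G}
\cos F+\sqrt2\,R'\sigma>0 .
\end{equation}
In the core $\sqrt2|R'|<1$, so \eqref{cos} shows that the core lies in $\G$.

\medskip\noindent\emph{Weak coupling.}
We define $\G$ by $0<Y<U$. There $k^2=U-Y>0$, so by \eqref{sym} we may assume
$F'>0$ and take $\theta:=F$. The core lies in $\G$, because
$Y\le\frac12<1-2\alpha\le U$ in it. Now $R\theta'=k/\sqrt\alpha$, and
\begin{equation}\label{weak}
f_1=2\sqrt\alpha\,b\sqrt{Y(U-Y)},\qquad
f_2=\sqrt\alpha\,\frac{(1+b^2)(2Y-U)}{\sqrt{Y(U-Y)}} .
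\end{equation}
Clearly $\partial_bf_1>0$, and
$\partial_Yf_2=\frac12\sqrt\alpha(1+b^2)U^2[Y(U-Y)]^{-3/2}>0$.

\medskip
In both regimes $f$ and $\G$ have period $\pi$ in $\theta$. They are also
reversible: with $J:=\mathrm{diag}(1,-1)$, if $x(\theta)$ is a solution in $\G$
then so is $Jx(-\theta)$. We call a vector \emph{positive} or \emph{negative}
if both of its components are. The next lemma is the comparison principle for
cooperative systems, adapted to $\G$.

\begin{lemma}\label{order}
Let $\Delta(\theta)$ be the difference of two distinct solutions in $\G$, or a
nonzero solution of the linearised equation along a solution in $\G$. If both
components of $\Delta$ are nonnegative at some $\theta$, then $\Delta$ is
positive at all later $\theta$. The same holds for $-\Delta$.
\end{lemma}

\begin{proof}
Take two points of $\G$ with the same $\theta$ and with $Y_1\ge Y_2$. The two
segments joining $(Y_1,b_1)$ to $(Y_2,b_1)$ to $(Y_2,b_2)$ lie in $\G$. At weak
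coupling this is obvious. At strong coupling it holds because $c$ increases as
$Y$ decreases, and the defining inequality is affine in $b$.

Integrating the derivatives of $f$ along these segments gives
$d\Delta/d\theta=\mathsf B(\theta)\Delta$. The matrix $\mathsf B$ is locally
bounded, and its off--diagonal entries are positive for almost every $\theta$.
The linearised equation has the same form. Remove the diagonal entries by
integrating factors. The iterated--integral series for the forward propagator
then has four positive entries.
\end{proof}

\subsection{The Limit Cycle}

Consider any critical solution after it has entered the core. We first show
that it stays away from $Y=0$. There are positive constants such that, in the
core,
\[
c_1\le R\theta'\le c_2,\qquad k^2\ge c_3\cos^2\theta .
\]
At strong coupling these follow from $1-Y\ge\frac12$ and from \eqref{cos} and
\eqref{theta}, which give $\cos F\le\sqrt2R\theta'\le3$. At weak coupling they
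follow from $\frac12-2\alpha\le k^2\le1$.

Since $R<1$, the phase gains at least $\pi$ in any time interval of length
$\ell=\pi/c_1$. Over such an interval
$\int k^2R^{-1}d\tau\ge c_4:=\pi c_3/(2c_2)$. Integrating \eqref{L} and using
$L_\pm>0$, we find for large $\tau$ that
\[
L_+(\tau)\ge\int_\tau^{\tau+\ell}\!\e^{\tau-s}\frac{k^2}R\,ds\ge\e^{-\ell}c_4,
\qquad
L_-(\tau)\ge\int_{\tau-\ell}^{\tau}\!\e^{s-\tau}\frac{k^2}R\,ds\ge\e^{-\ell}c_4 .
\]
So $Y$ is bounded away from zero. Modulo the period in $\theta$, the solution
remains in a compact subset of the core.

Now let $\Delta(\theta)=x(\theta+\pi)-x(\theta)$. By Lemma~\ref{order}, either
$\Delta\equiv0$, or it is eventually positive or negative, or neither of its
components ever vanishes. In each case both components of $x(j\pi)$ are
eventually monotone in $j$, and so they converge. Hence $x(j\pi+\theta)$
converges to a $\pi$--periodic solution $x_*(\theta)$ in the core. This
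solution is bounded and untrapped, so it is critical and $R_*^2<\frac12$.
We let $T$ be the time in which its phase gains $\pi$.

There is only one $\pi$--periodic solution in $\G$. Indeed, if two such
solutions share a component at some $\theta$, they coincide. Otherwise
Lemma~\ref{order} would make their difference positive or negative one period
later. Applied to $x_*(\theta)$ and $Jx_*(-\theta)$, which share $Y$ at
$\theta=0$, this shows that $x_*(\theta)=Jx_*(-\theta)$. Hence
\begin{equation}\label{bstar}
b_*(j\pi/2)=0\qquad(j\in\mathbb Z).
\end{equation}
Any two $\pi$--periodic solutions therefore share $b$ at $\theta=0$, and are
equal.

Let $\mathsf M$ be the derivative at $x_*(0)$ of the return map
$x(0)\mapsto x(\pi)$. Its entries are positive by Lemma~\ref{order}. By
Perron's theorem it has a positive eigenvector $p$ with a strictly dominant
eigenvalue $\Lambda>0$. Reversibility gives $J\mathsf MJ=\mathsf M^{-1}$, so
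$Jp$ is an eigenvector with eigenvalue $\Lambda^{-1}$. Thus $\Lambda>1$.

A $C^2$ diffeomorphism of the plane is $C^1$--conjugate to its linear part near
a hyperbolic fixed point~\cite{Hartman}. We may therefore choose $C^1$
coordinates $(\xi,\eta)$ on a small box around $x_*(0)$ in which the return map
is
\[
(\xi,\eta)\mapsto(\Lambda\xi,\Lambda^{-1}\eta),\qquad
x-x_*(0)=\xi p+\eta Jp+o(|\xi|+|\eta|).
\]
We shrink the box so that $R^2<\frac12$ in it and $d\xi>0$ on positive vectors.
We also arrange that, away from the origin, the components of $x-x_*(0)$ have
equal signs on $\eta=0$ and opposite signs on $\xi=0$.

A critical solution eventually returns on $\xi=0$. Its return times approach
$T$ geometrically, so it converges to a time translate of $(R_*,F_*)$. This
proves (i), except for its last sentence.

\subsection{The Threshold}

The light cone solutions begin at $R=\infty$, outside the core. We must show
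that Lemma~\ref{order} applies to them from the start. At strong coupling,
\eqref{z} gives
\[
\rho=1+\tfrac14z+O(z^2),\quad
k=a\sqrt z\,\bigl(1-\tfrac34z+O(z^2)\bigr),\quad
w=\tfrac{a}{\sqrt2}z\bigl(1-\tfrac12z+O(z^2)\bigr).
\]
The phase thus starts at $0$, and
$\epsilon:=2\tan^2\theta=z+\frac12z^2+O(z^3)$. Using $1+b^2=\rho^2/(zY)$ we
obtain
\begin{equation}\label{exp1}
Y=1-a^2\epsilon+O(\epsilon^2),\qquad b^2=\epsilon^{-1}+a^2+O(\epsilon).
\end{equation}
At weak coupling we put
$\epsilon:=\sqrt\alpha(\theta-\frac\pi2)=\frac12az+O(z^2)$ and find
\begin{equation}\label{exp2}
Y=U_0-2a\epsilon+O(\epsilon^2),\qquad b^2=\frac{a}{2U_0\epsilon}+O(1).
\end{equation}
In both cases $b<0$. By analyticity the expansions may be differentiated in
$a$, uniformly on compact subsets of $a>0$.

\begin{lemma}\label{entry}
Suppose that a light cone solution with $a>0$ is untrapped up to a time
$\tau_1$ at which $R'\le0$ or $R^2\le\frac12$. Then it lies in $\G$ for all
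$\tau\le\tau_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fates}(c), no time up to $\tau_1$ has both $R^2>\frac12$ and
$R'>0$. At each such time, therefore, either the solution is in the core or
$R'\le0$ throughout its past. It suffices to treat an initial interval on which
$R'\le0$. At weak coupling, \eqref{L} and \eqref{exp2} give $Y<U_0\le U$ there,
as required.

At strong coupling we show that
\[
K:=\cos F-\sqrt2\,R\sigma
\]
is positive on this interval. Since $-R<R'\le0$, this implies \eqref{G}. Using
\eqref{theta} and $(\cos F)'=-(1-Y)\sigma/(\sqrt2\,\alpha R)$, we find
\begin{equation}\label{K}
K'=-2K\cos2\theta+\frac{\sqrt2\,\sigma}{R}\,B,\qquad
B:=2R^2\sin^2\theta-\frac{1-Y}{2\alpha}-2RL_+\cos^2\theta .
\end{equation}

Suppose that $K\le0$ at some point. Then $\sigma>0$ and
$2R^2\sigma^2\ge\cos^2\!F$. The equality in \eqref{cos} gives
\[
2R^2\sin^2\theta-\frac{1-Y}{2\alpha}\ \ge\
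\Bigl(1-\frac{1-Y}{2\alpha}\Bigr)\sec^2\theta\ >\ Y\sec^2\theta .
\]
The first inequality in \eqref{cos} gives $R^{-2}\le2\sin^2\theta$. Also
$L_+=Y/L_-\le Y/R$, because $R'\le0$. Hence
\[
2RL_+=Y+L_+^2\le Y(1+R^{-2})\le Y(1+2\sin^2\theta)\le Y\sec^4\theta .
\]
Together these show that $B>0$. Thus $K'>-2K\cos2\theta$ wherever $K\le0$.

In particular $K'>0$ at every zero of $K$. If $K\le0$ at some time, then $K<0$
at all earlier times. In the far past $\cos2\theta>0$, so $K$ is negative and
increasing there. This contradicts $K\to0$ as $\tau\to-\infty$, which follows
from the expansions above.
\end{proof}

Write $x(\theta;a)$ for the light cone solution. By \eqref{exp1} and
\eqref{exp2}, $\partial_ax$ is negative near the initial phase.
Lemma~\ref{order} then shows that
\begin{equation}\label{mono}
\partial_ax(\theta;a)\quad\text{and}\quad x(\theta;\tilde a)-x(\theta;a)
\quad\text{are negative for }\tilde a>a>0,
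\end{equation}
as long as the solutions concerned remain in $\G$.

Let $\bar a$ be a critical amplitude. By Lemmas~\ref{fates}(d) and~\ref{entry},
its solution lies in $\G$ at all times. There is a fixed $j_0$ such that, for
$a$ near $\bar a$ and $j\ge j_0$, the point $x(j\pi;a)$ has coordinates
\begin{equation}\label{returns}
\bigl(\Lambda^j\xi(a),\ \Lambda^{-j}\eta(a)\bigr)
\end{equation}
until it leaves the box. The functions $\xi(a)$ and $\eta(a)$ are $C^1$, and
\begin{equation}\label{transverse}
\xi(\bar a)=0,\qquad \partial_a\xi(\bar a)<0,\qquad \eta(\bar a)\ne0 .
\end{equation}
The second statement follows from \eqref{mono}. The third holds because the
light cone solution is not itself periodic.

Next consider the two branches $\{\eta=0,\ \pm\xi>0\}$. No point on them is
critical. Such a solution would stay in the core, and by Lemma~\ref{order} its
difference from $x_*$ would keep components of equal sign. It could then never
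return on $\xi=0$.

Each branch is connected, so by openness it has a single fate. Any point of the
box with $\xi\neq0$ sufficiently small is carried close to a fixed compact
segment of the branch of the same sign, and shares its fate. By
\eqref{transverse}, amplitudes just below any critical amplitude have the fate
of the $+$ branch. Those just above it have the fate of the $-$ branch.

Applying this to the least critical amplitude shows that the $+$ branch
disperses. Applying it to the greatest shows that the $-$ branch collapses.
This completes (i). It also shows that critical amplitudes are isolated, and so
finite in number. Between two consecutive ones the fate would be constant, yet
it would be collapse at the left end and dispersal at the right end. Hence
there is only one, and (ii) is proved.

\subsection{The Horizon Mass}

Power laws with periodic corrections are familiar from the heuristic theory of
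critical collapse~\cite{Gundlach,HP}, and their analogue for the weakly coupled
system was observed in~\cite{BW1,BSW}. With \eqref{transverse} we can derive
one.

On the horizon, $m_h=\frac12r=\frac12vR(\tau_h)\e^{-\tau_h}$. For a collapsing
point of the box, let $\mathcal M(\xi,\eta)$ be the value of
$\frac12R(\tau_h)\e^{-\tau_h}$ when the solution starts there at $\tau=0$. This
function is positive. It is continuous because $L_+$ changes sign at its only
zero. Let $\mathcal T(\xi,\eta)$ be the return time, a $C^1$ function with
$\mathcal T(0,0)=T$. For $\xi<0$ define
\[
\Phi(\xi):=\mathcal M(\xi,0)
\exp\Bigl(-\sum_{i\ge1}\bigl[\mathcal T(\Lambda^{-i}\xi,0)-T\bigr]\Bigr)
=\lim_{i\to\infty}\e^{iT}\mathcal M(\Lambda^{-i}\xi,0).
\]
The series converges geometrically, so $\Phi$ is continuous and positive. The
second form gives $\Phi(\Lambda\xi)=\e^T\Phi(\xi)$. Thus
$|\xi|^{-1/\lambda}\Phi(\xi)$ has period $\ln\Lambda$ in $\ln|\xi|$.

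For $a$ slightly above $a_c$, choose $j$ so that $\xi_j:=\Lambda^j\xi(a)$ lies
in a fixed interval $[-\Lambda d,-d)$ within the box. Then $j\to\infty$ as
$a\downarrow a_c$. Add up the return times along \eqref{returns}. In the terms
of index $i\le j/2$ we may set $\xi=0$, and in the rest we may set $\eta=0$,
with total error $O(\Lambda^{-j/2})$. The time at which $\theta=j\pi$ is
therefore
\[
jT+C+\sum_{i\ge1}\bigl[\mathcal T(\Lambda^{-i}\xi_j,0)-T\bigr]+o(1),
\]
with $C$ independent of $a$. It follows that
\[
m_h/v=\e^{-C-jT}\Phi(\xi_j)\,(1+o(1))=\e^{-C}\Phi\bigl(\xi(a)\bigr)\,(1+o(1)).
\]
Since $\xi(a)/(a-a_c)$ has a nonzero limit, this is (iii).

\subsection{Spacetimes that Return to Flat Space}

We now assume strong coupling and put $\Theta_n:=(n+1)\pi/2$. By
Lemma~\ref{fates}(b), a dispersing solution reaches $u=0$ with a limiting value
$F_\infty$, and $2m/r=2\alpha\sin^2\!F_\infty$ there. A junction to flat space
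requires $F_\infty=0$.

\medskip\noindent\emph{Symmetry and uniqueness.}
Suppose that $a>0$ and $F_\infty=0$. Then $F=O(\tau\e^{-2\tau})$, so $\Pi$
converges. So does $\e^\tau L_-=Y/(\e^{-\tau}L_+)$. Up to \eqref{sym}, the
time--reversed solution is then a continuous solution of \eqref{z} with light
cone data of some amplitude $\tilde a>0$. This provides the junction at $u=0$.

Apply Lemma~\ref{entry} to the solution and to its reverse, taking $\tau_1$ at
a minimum of $R$. The whole solution lies in $\G$, and its phase increases from
$0$ to $(n+1)\pi$, where $n$ is the number of zeros of $F$. Moreover
$x(\theta;\tilde a)=Jx\bigl((n+1)\pi-\theta;a\bigr)$. The two solutions share
$Y$ at $\Theta_n$, so \eqref{mono} gives $\tilde a=a$. The solution is
therefore time--symmetric, and
\begin{equation}\label{match}
b(\Theta_n;a)=0 .
\end{equation}
By \eqref{mono} again, there is at most one such solution for each $n$.
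Conversely, \eqref{match} says that $R'$ vanishes together with $F$ or $F'$.
The solution is then symmetric about that time, and so has $F_\infty=0$ and $n$
zeros.

The value $n=0$ does not occur. Indeed, \eqref{ode} gives
\[
\bigl(F'+2FR'/R\bigr)'=-R^{-2}\bigl[\sin2F-2F(Y-k^2)\bigr].
\]
For $0<F<\frac\pi2$ the right side is negative, because $Y\le U\le\cos^2\!F$
and $\tan F>F$. But $F'+2FR'/R$ tends to zero at both ends.

\medskip\noindent\emph{Existence.}
For $n\ge1$, let $I_n$ be the set of $a\in(0,a_c]$ for which $\theta=\Theta_n$
and $R'<0$ hold together at some time. By Lemma~\ref{entry}, $\theta'>0$ at
such a time, so $I_n$ is relatively open.

The difference $x(\theta;a_c)-x_*(\theta)$ has signs $(+,-)$ for small
$\theta>0$. If either component ever vanished, Lemma~\ref{order} would prevent
the solution from returning on $\xi=0$. By \eqref{bstar}, it follows that
$b(\Theta_n;a_c)<0$. Thus $a_c\in I_n$, and $a_n:=\inf I_n$ is less than $a_c$.

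Take amplitudes in $I_n$ that tend to $a_n$. The corresponding times are
bounded below by the expansion of $\theta$ at $z=0$, which is uniform down to
$a=0$. They are bounded above by Lemma~\ref{fates}(b,c), because the solution
of amplitude $a_n$ disperses. We pass to a convergent subsequence of these
times.

As $a\to0$, $F/a$ converges with its derivative, on bounded intervals of $z$,
to $R^{-2}/(2\sqrt\alpha)$ with $R=\e^{-\tau}+\frac14\e^\tau$. (This function
solves the linearised equation $(R^2F')'=-2F$ with the required data.) It has
no zeros, so its phase remains below $\pi\le\Theta_n$. Hence $a_n>0$. At the
limiting time we have $\theta=\Theta_n$ and $R'\le0$. Openness gives
$a_n\notin I_n$, so $R'=0$ there, which is \eqref{match}.

\medskip\noindent\emph{Ordering.}
Let $x$ be the solution of amplitude $a_{n+1}$, and put
$\Delta(\theta)=x(\theta)-x(\theta+\pi)$. Symmetry about $\Theta_n+\frac\pi2$
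gives $\Delta(\Theta_n)=(0,2b(\Theta_n))$. The second component of $\Delta$
tends to $-\infty$ as $\theta\to(n+1)\pi$, so Lemma~\ref{order} forces
$b(\Theta_n;a_{n+1})<0$. Then \eqref{mono} and \eqref{match} give
$a_{n+1}>a_n$.

\medskip\noindent\emph{Accumulation.}
Let $p(\theta)$ solve the linearised equation along $x_*$ with $p(0)=p$. It is
positive, and $p(\theta+\pi)=\Lambda p(\theta)$. The linearised solution
through $Jp$ is $Jp(-\theta)$. For the solution that starts at $(\xi,\eta)$ we
therefore have, up to $o(|\xi|+|\eta|)$,
\[
b(0)=p_2(0)\,(\xi-\eta),\qquad
b(\tfrac\pi2)=p_2(-\tfrac\pi2)\,(\Lambda\xi-\eta).
\]
Insert \eqref{returns} with $n+1=2j$ or $n+1=2j+1$. In either case, when
$a-a_c=O(\Lambda^{-n})$, the quantity $b(\Theta_n;a)$ is a positive multiple of
$\Lambda^{n+1}\xi(a)-\eta(a_c)+o(1)$. By the intermediate value theorem,
\eqref{match} has a root with
\[
\Lambda^{n+1}(a-a_c)\to\eta(a_c)/\partial_a\xi(a_c)\neq0 .
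\]
By uniqueness this root is $a_n$, which lies below $a_c$. This proves (iv) and
completes the proof of the theorem.\hfill$\square$

\section{Discussion}

For the Wyman sector, the oscillations seen in~\cite{Clayton} are the approach
to an exactly periodic solution. The transition occurs at a single value
$A_c=4a_c^2$. The bound $A_c>1$ proves that the skew field is harder to
collapse than a free scalar field. Nevertheless, every $A>A_c$ produces trapped
spheres and a spacelike singularity of $\hat{\mathrm g}$. Below the threshold
there is an infinite sequence of waves that arrive in flat space and leave flat
space behind. (At weak coupling, discrete solutions regular on both light cones
are mentioned without proof in~\cite{BW1}.) The same number $\Lambda$ governs
the accumulation of this sequence and, through $\lambda=T^{-1}\ln\Lambda$, the
scaling of the horizon mass.

The critical spacetime echoes, even though it is continuously self--similar.
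Along an ingoing ray $r=vR(\tau)\e^{-\tau}$, so asymptotically $\psi$ reverses
its sign each time $r$ shrinks by the factor $\e^{-T}$. As $u\to0$ the radius
tends to zero with $2m/r>\frac12$, and by \eqref{kre} the surface $u=0$ is a
null curvature singularity.

These results concern homothetic solutions, whose data at strong coupling have
a jump in $\partial_v\psi$ on the light cone. The exponent $1/\lambda$ need not
be that of smooth asymptotically flat collapse. For that problem,
\eqref{sigma} lets one apply the simulations of Husa
\textit{et al.}~\cite{Husa}, which show a discretely self--similar critical
solution over a range of couplings that includes $\alpha=1$. We have not
evaluated $T$ or $\lambda$, nor shown that $\Psi$ is nonconstant. The range
$\frac14\le\alpha\le\frac12$ remains open. There the core contains both turning
points of $F$ and, for $\alpha<\frac12$, passages through $F=\frac\pi2$, and
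Szybka's computations indicate that the theorem fails on part of it.

\end{document}
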